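\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\io{\iota}
\newcommand\vf{\varphi}
\newcommand\vL{\varLambda}
\newcommand\ZZ{\mathbb Z}
\newcommand\Ba{\mathbf a}
\newcommand\Bm{\mathbf m}
\newcommand\Bp{\mathbf p}
\newcommand\CF{\mathcal F}
\newcommand\CH{\mathcal H}
\newcommand\CP{\mathcal P}
\newcommand\CS{\mathcal S}
\newcommand\CT{\mathcal T}
\newcommand\FS{\mathfrak S}
\newcommand\Fs{\mathfrak s}
\newcommand\Ft{\mathfrak t}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\End{\operatorname{End}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Std{\operatorname{Std}}
\newcommand\ots{\otimes\cdots\otimes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para[1]{\par\medskip\textbf{#1}\ \addtocounter{thm}{1}}
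\newcommand\rem[1]{\par\medskip\noindent\textbf{Remark #1}\ \addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[The product formula for cyclotomic $q$-Schur algebras]
{A short proof of the product formula for cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CS(\vL)$ be the cyclotomic $q$-Schur algebra of the Ariki-Koike
algebra $\CH_{n,r}$, and let $r = r_1 + \cdots + r_g$. The product formula
of Shoji and Wada factorizes certain decomposition numbers of $\CS(\vL)$
into decomposition numbers of levels $r_1, \dots, r_g$. We give a short
proof of this formula, and of the structure theorem behind it, for arbitrary
parameters. We show that multiplication by one explicit element embeds
$\CH_{n_1,r_1}\ots\CH_{n_g,r_g}$ in a quotient of $\CH_{n,r}$, and takes
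cellular basis elements to cellular basis elements. Both theorems follow
from this embedding.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $\CH = \CH_{n,r}$ be the Ariki-Koike algebra with parameters
$q, Q_1, \dots, Q_r$, and let $\CS(\vL)$ be its cyclotomic $q$-Schur algebra
[DJM], where $\vL$ consists of the $r$-compositions of $n$ whose $j$-th
component has $m_j$ parts. Over a field, each $r$-partition $\la \in \vL$
labels a Weyl module $W^{\la}$ with irreducible head $L^{\la}$.
A composition $\Bp = (r_1, \dots, r_g)$ of $r$ cuts $\la$ into blocks
$\la^{[1]}, \dots, \la^{[g]}$, the $k$-th block having $r_k$ components.
Shoji and Wada [SW, Theorem 4.17] proved that
\begin{equation*}
\tag{$*$}
[W^{\la} : L^{\mu}] = \prod_{k=1}^g\,[W^{\la^{[k]}} : L^{\mu^{[k]}}]
\qquad\text{if } |\la^{[k]}| = |\mu^{[k]}| \text{ for all } k,
\end{equation*}
with no condition on the field or on the parameters. The case where
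$\Bp = (1^r)$ and the $Q_j$ are distinct is due to Sawada [Sa], who built on
[SawS].

The proof in [SW] has two parts. The first transfers decomposition numbers
from $\CS(\vL)$ to a subquotient $\ol\CS^{\Bp}$, by induction and
restriction along a standardly based subalgebra $\CS^{\Bp}$. The second is
the structure theorem, which decomposes $\ol\CS^{\Bp}$ into tensor products
of smaller cyclotomic $q$-Schur algebras. Wada [W1] later extended the first
part to a class of cellular algebras, quoting the second part from [SW].
He also found another proof of $(*)$ for $\Bp = (1^r)$, using quantum groups
[W2, Corollary 5.6]. Bowman and Speyer [BS] proved a factorization theorem
for graded decomposition numbers of Webster's diagrammatic Cherednik
algebras. It reaches cyclotomic $q$-Schur algebras, for parameters given by
a multicharge, through a Morita equivalence with those algebras.

In this paper we prove $(*)$ directly and in full generality (Theorem 4.3).
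The hard step in [SW] is to compare $\CH$ with
$\CH_{\al} = \CH_{n_1,r_1}\ots\CH_{n_g,r_g}$, where $n_k = |\la^{[k]}|$.
There the comparison map is defined on bases, and is shown to respect the
actions by following the straightening procedure of [DJM] in both algebras
in parallel [SW, Lemmas 4.5, 4.6, 4.10]. We define it instead as
multiplication by a single element $v \in \CH$, modulo an ideal $N$. It then
respects the actions by construction, and it respects the bases because $v$
is a common factor of all the basis elements concerned. What is left is to
check the cyclotomic relations of $\CH_{\al}$, and multiplication by $v$
turns each of them into zero or into one basis element of $N$ (Lemma 2.2).
No straightening is needed. We obtain a surjection from an algebra
$e\CS(\vL)e$, with $e$ an idempotent, onto the required tensor product
(Theorem 3.2), and $(*)$ follows by applying the functor $V \mapsto Ve$.
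The algebra $\CS^{\Bp}$ plays no role in this proof, but the structure
theorem for $\ol\CS^{\Bp}$ is recovered in a few lines (Corollary 3.4).

Several ingredients come from earlier work. The ideal $N$, the quotient
modules $\ol M^{\mu}$ and the splitting of tableaux in 2.5 are those of
[SW, \S 4]. The idea of letting a tensor product of smaller Hecke algebras
act through a product of factors $L_i - Q_j$ is familiar from the Morita
equivalences of Du-Rui [DR] and Dipper-Mathas [DM], which require conditions
on the parameters. Truncation by an idempotent is classical [G], and is used
for the same purpose as here in [W1] and [BS]. The only results that we
assume are the basic facts from [DJM] and [GL] stated in Section 1 and the
general facts on modules stated in 4.1. We do not discuss the modified
Ariki-Koike algebras of [SW, \S\S 5--8], on which $(*)$ does not depend.

\par\bigskip\noindent
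{\bf Notation}
\par
Throughout, $R$ is an integral domain, and tensor products are taken over
$R$. Endomorphisms are written on the left. Weyl modules and irreducible
modules are right modules. The numbering of results in [SW] is that of the
arXiv version.

\par\bigskip\noindent
{\bf Table of contents}
\par\medskip\noindent
0. Introduction \\
1. Recollection of the cellular bases \\
2. Embedding of $\CH_{\al}$ in $\CH/N$ \\
3. Structure theorem for $e\CS e$ \\
4. Product formula for decomposition numbers

\section{Recollection of the cellular bases}

\para{1.1.}
Fix $q \in R^{\times}$ and $Q_1, \dots, Q_r \in R$. The $R$-algebra
$\CH = \CH_{n,r}$ has generators $T_0, \dots, T_{n-1}$ and relations
\begin{gather*}
(T_0 - Q_1)\cdots(T_0 - Q_r) = 0, \qquad T_0T_1T_0T_1 = T_1T_0T_1T_0, \\
(T_i - q)(T_i + q^{-1}) = 0, \qquad
   T_iT_{i+1}T_i = T_{i+1}T_iT_{i+1} \qquad (i \ge 1), \\
T_iT_j = T_jT_i \qquad (|i-j| \ge 2).
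\end{gather*}
(To pass to the conventions of [DJM], use the parameter $q^2$ and the
generators $qT_i$ for $i \ge 1$.) For $w \in \FS_n$, let $l(w)$ be its length
and $T_w$ the product of the $T_i$ along a reduced expression.
Put $L_1 = T_0$ and $L_{i+1} = T_iL_iT_i$. We use the following elementary
rules [DJM, \S 2].

\par\medskip\noindent
(1.1.1) \ The $L_j$ commute pairwise. For $i \ge 1$, the element $T_i$
commutes with $L_j$ if $j \ne i, i+1$, and with $(L_1 - Q)\cdots(L_a - Q)$
if $Q \in R$ and $a \ne i$.

\para{1.2.}
An $r$-composition of $n$ is a tuple $\mu = (\mu^{(1)}, \dots, \mu^{(r)})$ of
finite sequences of non-negative integers with total sum $|\mu| = n$.
Trailing zeros are ignored. It is an $r$-partition if each sequence is weakly
decreasing. Put $b_j(\mu) = |\mu^{(1)}| + \cdots + |\mu^{(j-1)}|$. We write
$\la \trianglerighteq \mu$ if
\begin{equation*}
b_j(\la) + \la^{(j)}_1 + \cdots + \la^{(j)}_i \ge
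b_j(\mu) + \mu^{(j)}_1 + \cdots + \mu^{(j)}_i
\qquad (1 \le j \le r,\ i \ge 0).
\end{equation*}
Let $\Ft^{\mu}$ be the diagram of $\mu$ filled with $1, \dots, n$ row by row,
one component after another, and let $\FS_{\mu}$ be its row stabilizer. Put
\begin{equation*}
\tag{1.2.1}
u_{\mu} = \prod_{j=1}^r\prod_{i=1}^{b_j(\mu)}(L_i - Q_j), \qquad
x_{\mu} = \sum_{w \in \FS_{\mu}}q^{l(w)}T_w, \qquad
m_{\mu} = u_{\mu}x_{\mu},
\end{equation*}
and $M^{\mu} = m_{\mu}\CH$. For an $r$-partition $\la$, let $\Std(\la)$ be the
set of fillings of its diagram with $1, \dots, n$ that increase along rows
and down columns in each component. For $\Fs, \Ft \in \Std(\la)$, define
$d(\Ft) \in \FS_n$ by $\Ft = \Ft^{\la}d(\Ft)$, and put
$m_{\Fs\Ft} = T_{d(\Fs)^{-1}}m_{\la}T_{d(\Ft)}$.

\para{1.3.}
Order the pairs $(i,j)$, where $i \ge 1$ and $1 \le j \le r$, first by $j$
and then by $i$. A tableau of shape $\la$ and type $\mu$ is a filling of the
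diagram of $\la$ in which $(i,j)$ occurs $\mu^{(j)}_i$ times. It is
semistandard if its rows increase weakly, its columns increase strictly,
and $(i,j)$ occurs only in the first $j$ components. The set
$\CT_0(\la,\mu)$ of such tableaux can be non-empty only if
$\la \trianglerighteq \mu$.

For $\Fs \in \Std(\la)$, let $\mu(\Fs)$ be the tableau obtained by writing
$(i,j)$ in place of each letter that lies in row $i$ of component $j$ of
$\Ft^{\mu}$. For $S \in \CT_0(\la,\mu)$ and $T \in \CT_0(\la,\nu)$, put
\begin{equation*}
\tag{1.3.1}
m_{ST} = \sum_{\substack{\Fs,\Ft \in \Std(\la) \\ \mu(\Fs) = S,\ \nu(\Ft) = T}}
          q^{l(d(\Fs)) + l(d(\Ft))}m_{\Fs\Ft}.
\end{equation*}
By [DJM, Proposition 6.3],
\begin{equation*}
\tag{1.3.2}
m_{ST} \in m_{\mu}\CH \cap \CH m_{\nu}.
\end{equation*}

\para{1.4.}
Fix any $\Bm = (m_1, \dots, m_r) \in \ZZ_{>0}^r$. Let
$\vL = \wt\CP_{n,r}(\Bm)$ be the set of $r$-compositions $\mu$ of $n$ with
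$\mu^{(j)} \in \ZZ_{\ge 0}^{m_j}$ for all $j$, and let $\vL^+$ be the set of
$r$-partitions in $\vL$. The cyclotomic $q$-Schur algebra is
\begin{equation*}
\CS = \CS(\vL) = \End_{\CH}M, \qquad M = \bigoplus_{\mu \in \vL}M^{\mu}.
\end{equation*}
Let $\vf_{\mu} \in \CS$ be the projection onto $M^{\mu}$. For
$S \in \CT_0(\la,\mu)$ and $T \in \CT_0(\la,\nu)$ with $\mu, \nu \in \vL$,
let $\vf_{ST} \in \CS$ be the map $M^{\nu} \to M^{\mu}$,
$m_{\nu}h \mapsto m_{ST}h$, extended by zero to the other summands.
Put $\CT_0(\la) = \bigcup_{\mu \in \vL}\CT_0(\la,\mu)$.

\begin{thm}[{[DJM, Theorems 3.26, 4.14, 6.6]}]  %%% Theorem 1.5
Let $\la$ run over all $r$-partitions of $n$, ordered by $\trianglerighteq$.
\begin{enumerate}
\item
The $m_{\Fs\Ft}$ with $\Fs,\Ft \in \Std(\la)$ form a cellular basis of $\CH$.
\item
Each $M^{\mu}$ is a free $R$-module of finite rank.
\item
The $\vf_{ST}$ with $S,T \in \CT_0(\la)$ form a cellular basis of $\CS$.
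\end{enumerate}
\end{thm}

Cellularity is meant in the sense of [GL]. In particular, the basis elements
whose shapes lie in an upward closed set span a two-sided ideal.

\rem{1.6.}
In [DJM], $\vL$ is required to contain each $r$-partition that dominates one
of its elements. This may fail if some $m_j < n$, but (iii) remains true.
Indeed, define $\vL'$ by replacing each $m_j$ with $\max(m_j,n)$. Then
$\CS(\vL) = \varepsilon\CS(\vL')\varepsilon$ for
$\varepsilon = \sum_{\mu \in \vL}\vf_{\mu}$, and
$\varepsilon\vf_{ST}\varepsilon$ is $\vf_{ST}$ if the types of $S$ and $T$
lie in $\vL$, and is zero otherwise. This is why we allow shapes outside
$\vL^+$.

\para{1.7.}
Let $\la \in \vL^+$. The set $\CT_0(\la,\la)$ has the single element
$T^{\la} = \la(\Ft^{\la})$, and $\vf_{T^{\la}T^{\la}} = \vf_{\la}$.
Let $\CS^{\vee\la}$ be the ideal spanned by the $\vf_{ST}$ of shape
$\kappa \triangleright \la$. The Weyl module $W^{\la}$ is the right
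$\CS$-submodule of $\CS/\CS^{\vee\la}$ with basis
\begin{equation*}
\vf_T = \vf_{T^{\la}T} + \CS^{\vee\la} \qquad (T \in \CT_0(\la)).
\end{equation*}
The $\vf_T$ with $T$ of type $\nu$ form a basis of $W^{\la}\vf_{\nu}$.
In particular $W^{\la}\vf_{\la}$ is spanned by $\vf_{T^{\la}}$, and this
element generates $W^{\la}$.

Suppose that $R$ is a field. By [GL, \S 3], every irreducible $\CS$-module is
absolutely irreducible, and $W^{\la}$ has a unique irreducible quotient
$L^{\la}$. By the previous paragraph,
\begin{equation*}
\tag{1.7.1}
\dim W^{\la}\vf_{\la} = \dim L^{\la}\vf_{\la} = 1.
\end{equation*}

\section{Embedding of $\CH_{\al}$ in $\CH/N$}

\para{2.1.}
Fix $\Bp = (r_1, \dots, r_g) \in \ZZ_{>0}^g$ with sum $r$, and put
$p_k = r_1 + \cdots + r_{k-1}$. The $k$-th block of an $r$-composition $\mu$
is $\mu^{[k]} = (\mu^{(p_k+1)}, \dots, \mu^{(p_k+r_k)})$. Put
\begin{equation*}
\al_{\Bp}(\mu) = (|\mu^{[1]}|, \dots, |\mu^{[g]}|), \qquad
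\Ba_{\Bp}(\mu) = (b_{p_1+1}(\mu), \dots, b_{p_g+1}(\mu)).
\end{equation*}
We order $\ZZ^g$ componentwise, and $>$ means $\ge$ and $\ne$. Then
$\la \trianglerighteq \mu$ implies $\Ba_{\Bp}(\la) \ge \Ba_{\Bp}(\mu)$.

Fix also $\al = (n_1, \dots, n_g) \in \ZZ_{\ge 0}^g$ with sum $n$. Put
$a_k = n_1 + \cdots + n_{k-1}$ and $\Ba = (a_1, \dots, a_g)$, so that
$\al_{\Bp}(\mu) = \al$ is equivalent to $\Ba_{\Bp}(\mu) = \Ba$. Let
\begin{equation*}
\CH_{\al} = \CH_{n_1,r_1}\ots\CH_{n_g,r_g},
\end{equation*}
where the $k$-th factor has parameters $q, Q_{p_k+1}, \dots, Q_{p_k+r_k}$.
If $n_k = 0$, all the algebras and modules attached to the $k$-th block are
equal to $R$.

Let $N$ be the span of the $m_{\Fs\Ft}$ whose shape $\la$ satisfies
$\Ba_{\Bp}(\la) > \Ba$. By Theorem 1.5, $N$ is a two-sided ideal of $\CH$, and
the remaining $m_{\Fs\Ft}$ give a basis of $\CH/N$. Finally, put
\begin{equation*}
f_k(X) = \prod_{j=1}^{r_k}(X - Q_{p_k+j}), \qquad
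v = \prod_{k=1}^g\prod_{i=1}^{a_k}f_k(L_i).
\end{equation*}
The whole argument rests on the next observation.

\begin{lem}  %%% Lemma 2.2
If $n_k > 0$, then $vf_k(L_{a_k+1}) \in N$.
\end{lem}

\begin{proof}
If $k = 1$, then $a_1 = 0$ and $a_2, \dots, a_g \ge 1$. Hence $vf_1(L_1)$ is a
multiple of $f_1(L_1)\cdots f_g(L_1)$, which is zero.

Let $k \ge 2$. Define $(n_1', \dots, n_g')$ by changing the entries
$n_{k-1}, n_k$ of $\al$ to $n_{k-1}+1, n_k-1$, and let $\la$ be the
$r$-partition with blocks
$\la^{[l]} = (\emptyset, \dots, \emptyset, (1^{n'_l}))$. Then $\Ba_{\Bp}(\la)$
is obtained from $\Ba$ by adding $1$ to $a_k$. Moreover $x_{\la} = 1$, and
$b_j(\la)$ is constant for $p_l < j \le p_l + r_l$. So (1.2.1) gives
$vf_k(L_{a_k+1}) = m_{\la} = m_{\Ft^{\la}\Ft^{\la}} \in N$.
\end{proof}

\para{2.3.}
Let $\CF$ be the free associative $R$-algebra on the symbols $T_i^{[k]}$,
where $1 \le k \le g$ and $0 \le i < n_k$. Let $\pi : \CF \to \CH_{\al}$ be
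the surjection sending $T_i^{[k]}$ to the generator $T_i$ of the $k$-th
factor. Define an algebra homomorphism $\sigma : \CF \to \CH$ by
\begin{equation*}
\sigma(T_0^{[k]}) = L_{a_k+1}, \qquad
\sigma(T_i^{[k]}) = T_{a_k+i} \quad (1 \le i < n_k).
\end{equation*}
For $y \in \CF$, we call $\sigma(y)$ a \emph{lift} of $\pi(y)$. Sums and
products of lifts are lifts of the corresponding sums and products. Thus
$L_{a_k+i}$ is a lift of the element $L_i$ of the $k$-th factor. Likewise,
if $w = (w_1, \dots, w_g)$ lies in the Young subgroup
$\FS_{n_1}\times\cdots\times\FS_{n_g}$, then $T_w$ is a lift of
$T_{w_1}\ots T_{w_g}$, and $l(w) = \sum_k l(w_k)$.

For $1 \le i < n_k$, the index $a_k + i$ differs from all of
$a_1, \dots, a_g$. Hence, by (1.1.1), $v$ commutes with every lift.

\begin{lem}  %%% Lemma 2.4
There is an $R$-linear map $\io : \CH_{\al} \to \CH/N$ such that
$\io(h) = v\wt h + N$ for every lift $\wt h$ of $h$. It satisfies
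\begin{equation*}
\tag{2.4.1}
\io(h'h) = \io(h')\,\wt h \qquad (h, h' \in \CH_{\al}).
\end{equation*}
\end{lem}

\begin{proof}
We have to show that $v\sigma(\Ker\pi) \subset N$. The ideal $\Ker\pi$ is
generated by the defining relations of the factors, together with the
commutators of generators from different factors. All of these except the
$f_k(T_0^{[k]})$ are killed by $\sigma$. Indeed, the braid relation of length
four becomes $L_{a_k+1}L_{a_k+2} = L_{a_k+2}L_{a_k+1}$, which holds by
(1.1.1), and each of the others becomes a defining relation of $\CH$ or a
commutation rule in (1.1.1). For the remaining generators, Lemma 2.2 gives
\begin{equation*}
v\,\sigma\bigl(y f_k(T_0^{[k]})y'\bigr)
   = \sigma(y)\,vf_k(L_{a_k+1})\,\sigma(y') \in N \qquad (y, y' \in \CF).
\end{equation*}
So $\io$ is well defined. Formula (2.4.1) holds because a product of lifts is
a lift of the product.
\end{proof}

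\para{2.5.}
Let $\la$ be an $r$-partition and $\mu$ an $r$-composition with
$\al_{\Bp}(\la) = \al_{\Bp}(\mu) = \al$. Say that a pair $(i,j)$ belongs to
block $k$ if $p_k < j \le p_k + r_k$. In a tableau $S \in \CT_0(\la,\mu)$, the
nodes of $\la^{[k]}, \dots, \la^{[g]}$ carry entries from blocks $\ge k$.
The number of such nodes and the number of such entries are both
$n_k + \cdots + n_g$. As this holds for every $k$, the nodes of $\la^{[k]}$
carry exactly the entries from block $k$. Subtracting $p_k$ from their second
coordinates, we get a tableau $S^{[k]}$ of shape $\la^{[k]}$, and
$S \mapsto (S^{[1]}, \dots, S^{[g]})$ is a bijection
\begin{equation*}
\tag{2.5.1}
\CT_0(\la,\mu) \to
\CT_0(\la^{[1]},\mu^{[1]})\times\cdots\times\CT_0(\la^{[g]},\mu^{[g]}).
\end{equation*}

Given $\Fs_k \in \Std(\la^{[k]})$ for each $k$, let
$\Fs = [\Fs_1, \dots, \Fs_g] \in \Std(\la)$ be the tableau whose $k$-th block
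is $\Fs_k$ with $a_k$ added to each letter. Then
$d(\Fs) = (d(\Fs_1), \dots, d(\Fs_g))$. The letters in the $k$-th block of
$\Ft^{\mu}$ are $a_k+1, \dots, a_k+n_k$, so the description of $S$ above has
the following consequence.

\par\medskip\noindent
(2.5.2) \ The $\Fs \in \Std(\la)$ with $\mu(\Fs) = S$ are exactly the tableaux
$[\Fs_1, \dots, \Fs_g]$ with $\mu^{[k]}(\Fs_k) = S^{[k]}$ for all $k$.

\begin{prop}  %%% Proposition 2.6
The map $\io$ is injective. If
$\al_{\Bp}(\la) = \al_{\Bp}(\mu) = \al_{\Bp}(\nu) = \al$, then
\begin{align*}
\tag{2.6.1}
\io(m_{\mu^{[1]}}\ots m_{\mu^{[g]}}) &= m_{\mu} + N, \\
\tag{2.6.2}
\io(m_{S^{[1]}T^{[1]}}\ots m_{S^{[g]}T^{[g]}}) &= m_{ST} + N,
\end{align*}
where $S \in \CT_0(\la,\mu)$ and $T \in \CT_0(\la,\nu)$ in the second formula.
\end{prop}

\begin{proof}
For $1 \le j \le r_k$ we have $b_{p_k+j}(\mu) = a_k + b_j(\mu^{[k]})$.
Therefore
\begin{equation*}
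u_{\mu} = v\cdot\prod_{k=1}^g\prod_{j=1}^{r_k}
           \prod_{i=1}^{b_j(\mu^{[k]})}(L_{a_k+i} - Q_{p_k+j}),
\end{equation*}
and the triple product is a lift of $u_{\mu^{[1]}}\ots u_{\mu^{[g]}}$.
Also $x_{\mu}$ is a lift of $x_{\mu^{[1]}}\ots x_{\mu^{[g]}}$. Thus $m_{\mu}$
is $v$ times a lift of $m_{\mu^{[1]}}\ots m_{\mu^{[g]}}$, which proves (2.6.1).

In particular $m_{\la} = vz$, where $z$ is a lift of
$m_{\la^{[1]}}\ots m_{\la^{[g]}}$. Take $\Fs = [\Fs_1, \dots, \Fs_g]$ and
$\Ft = [\Ft_1, \dots, \Ft_g]$ in $\Std(\la)$. Since $v$ commutes with lifts,
we have $m_{\Fs\Ft} = v\,T_{d(\Fs)^{-1}}zT_{d(\Ft)}$, and so
\begin{equation*}
\tag{2.6.3}
\io(m_{\Fs_1\Ft_1}\ots m_{\Fs_g\Ft_g}) = m_{\Fs\Ft} + N.
\end{equation*}
As $\la$ runs over the $r$-partitions with $\al_{\Bp}(\la) = \al$, this shows
that $\io$ sends the members of a basis of $\CH_{\al}$ to distinct members of
a basis of $\CH/N$. Hence $\io$ is injective. Finally, (2.6.2) follows from
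(1.3.1), (2.5.2) and (2.6.3), because the lengths add over the blocks.
\end{proof}

\section{Structure theorem for $e\CS e$}

\para{3.1.}
Put $\vL_k = \wt\CP_{n_k,r_k}(m_{p_k+1}, \dots, m_{p_k+r_k})$. Let
$\CS_k = \CS(\vL_k)$ be the cyclotomic $q$-Schur algebra of the $k$-th factor
of $\CH_{\al}$, and let $M_k$ be the module on which it acts, as in 1.4.
Cutting into blocks identifies
$\vL_{\al} = \{\mu \in \vL \mid \al_{\Bp}(\mu) = \al\}$ with
$\vL_1\times\cdots\times\vL_g$. Hence
\begin{equation*}
M_1\ots M_g = \bigoplus_{\mu \in \vL_{\al}}M^{\mu^{[1]}}\ots M^{\mu^{[g]}}.
\end{equation*}
A tensor product of injective maps between free $R$-modules is injective. So,
by Theorem 1.5, the summand indexed by $\mu$ is the right ideal
$(m_{\mu^{[1]}}\ots m_{\mu^{[g]}})\CH_{\al}$, and $\CS_1\ots\CS_g$ is a
subalgebra of $\End_R(M_1\ots M_g)$.

Consider the idempotent $e = e_{\al} = \sum_{\mu \in \vL_{\al}}\vf_{\mu}$. The
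algebra $e\CS e$ has a basis consisting of the $\vf_{ST}$ with
$S \in \CT_0(\la,\mu)$, $T \in \CT_0(\la,\nu)$ and $\mu,\nu \in \vL_{\al}$.
For these we have $\Ba_{\Bp}(\la) \ge \Ba$, since $\la \trianglerighteq \mu$.
Define an $R$-linear map $\theta : e\CS e \to \CS_1\ots\CS_g$ by
\begin{equation*}
\theta(\vf_{ST}) = \begin{cases}
   \vf_{S^{[1]}T^{[1]}}\ots\vf_{S^{[g]}T^{[g]}}
        &\quad\text{if } \Ba_{\Bp}(\la) = \Ba, \\
   0    &\quad\text{if } \Ba_{\Bp}(\la) > \Ba.
\end{cases}
\end{equation*}

\begin{thm}  %%% Theorem 3.2
The map $\theta$ is a surjective homomorphism of $R$-algebras. Its kernel is
spanned by the $\vf_{ST} \in e\CS e$ whose shape $\la$ satisfies
$\Ba_{\Bp}(\la) > \Ba$.
\end{thm}

\begin{proof}
By (2.5.1), $\theta$ maps the basis elements with $\Ba_{\Bp}(\la) = \Ba$
bijectively onto a basis of $\CS_1\ots\CS_g$. So it suffices to prove that
$\theta$ is multiplicative.

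Let $\ol M^{\mu}$ be the image of $M^{\mu}$ in $\CH/N$. By (1.3.2), the map
$\vf_{ST} : M^{\nu} \to M^{\mu}$ is left multiplication by an element of
$\CH$, so it induces a map $\ol M^{\nu} \to \ol M^{\mu}$. Thus $e\CS e$ acts on
$\bigoplus_{\mu \in \vL_{\al}}\ol M^{\mu}$. By (2.4.1) and Proposition 2.6,
applying $\io$ to each summand gives an injection
\begin{equation*}
\io : M_1\ots M_g \to \bigoplus_{\mu \in \vL_{\al}}\ol M^{\mu}.
\end{equation*}
We claim that
\begin{equation*}
\tag{3.2.1}
\vf\circ\io = \io\circ\theta(\vf) \qquad (\vf \in e\CS e).
\end{equation*}
We may take $\vf = \vf_{ST}$ as in 3.1. Both sides then vanish on all summands
except the one indexed by $\nu$. For $h \in \CH_{\al}$ with lift $\wt h$,
formulas (2.4.1) and (2.6.1) give
\begin{equation*}
\vf_{ST}\circ\io\bigl((m_{\nu^{[1]}}\ots m_{\nu^{[g]}})h\bigr)
   = \vf_{ST}(m_{\nu}\wt h + N) = m_{ST}\wt h + N.
\end{equation*}
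If $\Ba_{\Bp}(\la) > \Ba$, this is zero because $m_{ST} \in N$. If
$\Ba_{\Bp}(\la) = \Ba$, it equals
$\io\bigl((m_{S^{[1]}T^{[1]}}\ots m_{S^{[g]}T^{[g]}})h\bigr)$ by (2.4.1) and
(2.6.2). This proves (3.2.1).

For $\vf, \psi \in e\CS e$ we now have
$\io\circ\theta(\vf\psi) = \vf\circ\psi\circ\io
 = \io\circ\theta(\vf)\theta(\psi)$. Since $\io$ is injective,
$\theta(\vf\psi) = \theta(\vf)\theta(\psi)$.
\end{proof}

\para{3.3.}
Let us restate Theorem 3.2 in the form given in [SW]. This paragraph and its
corollary are not needed for the product formula. We let $\al$ vary, and write
$J_{\al}$ for the ideal of $\CS$ spanned by the $\vf_{ST}$ whose shape $\la$
satisfies $\Ba_{\Bp}(\la) > \Ba$, with $\Ba$ attached to $\al$ as in 2.1.
The subspaces defined by their bases in [SW, 2.4, 2.12] are
\begin{equation*}
\wh\CS^{\Bp} = \bigoplus_{\al}e_{\al}J_{\al}, \qquad
\CS^{\Bp} = \wh\CS^{\Bp} + \bigoplus_{\al}e_{\al}\CS e_{\al}.
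\end{equation*}
Here $\wh\CS^{\Bp}$ is a right ideal of $\CS$, and it is stable under left
multiplication by each $e_{\al}\CS e_{\al}$. So $\CS^{\Bp}$ is a subalgebra
having $\wh\CS^{\Bp}$ as a two-sided ideal, and the quotient $\ol\CS^{\Bp}$ is
$\bigoplus_{\al}e_{\al}\CS e_{\al}/e_{\al}J_{\al}e_{\al}$. Theorem 3.2
identifies each summand, and we recover [SW, Theorem 4.15].

\begin{cor}  %%% Corollary 3.4
The rule $\vf_{ST} \mapsto \vf_{S^{[1]}T^{[1]}}\ots\vf_{S^{[g]}T^{[g]}}$
induces an isomorphism of $R$-algebras
\begin{equation*}
\ol\CS^{\Bp} \simeq \bigoplus_{n_1 + \cdots + n_g = n}\
  \bigotimes_{k=1}^g
  \CS\bigl(\wt\CP_{n_k,r_k}(m_{p_k+1}, \dots, m_{p_k+r_k})\bigr).
\end{equation*}
\end{cor}

\section{Product formula for decomposition numbers}

\para{4.1.}
From now on $R$ is a field, and modules are finite dimensional. We regard
$\CS_1\ots\CS_g$-modules as $e\CS e$-modules through $\theta$. This does not
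change their submodules, as $\theta$ is surjective.

We need two standard facts. First, $V \mapsto Ve$ is an exact functor from
$\CS$-modules to $e\CS e$-modules. It induces a bijection from the isomorphism
classes of irreducible $\CS$-modules $L$ with $Le \ne 0$ to those of
irreducible $e\CS e$-modules [G, \S 6.2]. For such an $L$ we therefore have
\begin{equation*}
\tag{4.1.1}
[V : L]_{\CS} = [Ve : Le]_{e\CS e}.
\end{equation*}
Second, let $D_k$ be an irreducible $\CS_k$-module for each $k$. The $D_k$ are
absolutely irreducible by 1.7, so $D_1\ots D_g$ is irreducible, and it
determines each $D_k$ up to isomorphism. By tensoring composition series of
$\CS_k$-modules $V_k$, we get
\begin{equation*}
\tag{4.1.2}
[V_1\ots V_g : D_1\ots D_g]_{e\CS e} = \prod_{k=1}^g\,[V_k : D_k]_{\CS_k}.
\end{equation*}

\begin{lem}  %%% Lemma 4.2
Let $\la \in \vL^+$ with $\al_{\Bp}(\la) = \al$. There are isomorphisms of
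$e\CS e$-modules
\begin{enumerate}
\item
$W^{\la}e \simeq W^{\la^{[1]}}\ots W^{\la^{[g]}}$,
\item
$L^{\la}e \simeq L^{\la^{[1]}}\ots L^{\la^{[g]}}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\kappa \triangleright \la$ and $\al_{\Bp}(\kappa) = \al$, then
$\kappa^{[k]} \trianglerighteq \la^{[k]}$ for all $k$, with strict dominance
for some $k$. Hence $\theta$ induces a homomorphism of right $e\CS e$-modules
\begin{equation*}
e(\CS/\CS^{\vee\la})e \to
   (\CS_1/\CS_1^{\vee\la^{[1]}})\ots(\CS_g/\CS_g^{\vee\la^{[g]}}).
\end{equation*}
The left side contains $W^{\la}e$, which has as a basis the $\vf_T$ with $T$
of type in $\vL_{\al}$. Since $(T^{\la})^{[k]} = T^{\la^{[k]}}$, the image of
$\vf_T$ is $\vf_{T^{[1]}}\ots\vf_{T^{[g]}}$. By (2.5.1) these images form a
basis of $W^{\la^{[1]}}\ots W^{\la^{[g]}}$, and (i) follows.

We have $\vf_{\la} \in e\CS e$ and
$\theta(\vf_{\la}) = \vf_{\la^{[1]}}\ots\vf_{\la^{[g]}}$. So, by (1.7.1),
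neither side of (ii) is killed by $\vf_{\la}$. By (i) and 4.1, both sides are
irreducible quotients of $W^{\la}e$. But $\dim W^{\la}\vf_{\la} = 1$, so only
one composition factor of $W^{\la}e$ is not killed by the idempotent
$\vf_{\la}$. This proves (ii).
\end{proof}

We can now deduce the product formula of Shoji and Wada.

\begin{thm}  %%% Theorem 4.3
Let $R$ be a field, let $q \in R^{\times}$ and $Q_1, \dots, Q_r \in R$ be
arbitrary, and let $\vL = \wt\CP_{n,r}(\Bm)$ for any $\Bm \in \ZZ_{>0}^r$.
If $\la, \mu \in \vL^+$ satisfy $\al_{\Bp}(\la) = \al_{\Bp}(\mu) = \al$, then,
with $\vL_k$ as in 3.1,
\begin{equation*}
[W^{\la} : L^{\mu}]_{\CS(\vL)}
   = \prod_{k=1}^g\,[W^{\la^{[k]}} : L^{\mu^{[k]}}]_{\CS(\vL_k)}.
\end{equation*}
\end{thm}

\begin{proof}
We have $L^{\mu}e \ne 0$ by Lemma 4.2 (ii). Hence (4.1.1) and Lemma 4.2 give
\begin{align*}
[W^{\la} : L^{\mu}]_{\CS} &= [W^{\la}e : L^{\mu}e]_{e\CS e} \\
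  &= [W^{\la^{[1]}}\ots W^{\la^{[g]}} :
      L^{\mu^{[1]}}\ots L^{\mu^{[g]}}]_{e\CS e},
\end{align*}
and (4.1.2) completes the proof.
\end{proof}

\begin{thebibliography}{SawS}

\bibitem[BS]{BS}
C. Bowman and L. Speyer; An analogue of row removal for diagrammatic
Cherednik algebras, arXiv:1601.05543.

\bibitem[DJM]{DJM}
R. Dipper, G. James and A. Mathas; Cyclotomic $q$-Schur algebras,
Math. Z. {\bf 229} (1998), 385--416.

\bibitem[DM]{DM}
R. Dipper and A. Mathas; Morita equivalences of Ariki-Koike algebras,
Math. Z. {\bf 240} (2002), 579--610.

\bibitem[DR]{DR}
J. Du and H. Rui; Ariki-Koike algebras with semisimple bottoms,
arXiv:math/9902087.

\bibitem[GL]{GL}
J. J. Graham and G. I. Lehrer; Cellular algebras,
Invent. Math. {\bf 123} (1996), 1--34.

\bibitem[G]{G}
J. A. Green; Polynomial representations of $GL_n$,
Lecture Notes in Math. {\bf 830}, Springer, 1980.

\bibitem[Sa]{Sa}
N. Sawada; On decomposition numbers of the cyclotomic $q$-Schur algebras,
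arXiv:math/0510457.

\bibitem[SawS]{SawS}
N. Sawada and T. Shoji; Modified Ariki-Koike algebras and cyclotomic
$q$-Schur algebras, Math. Z. {\bf 249} (2005), 829--867.

\bibitem[SW]{SW}
T. Shoji and K. Wada; Cyclotomic $q$-Schur algebras associated to the
Ariki-Koike algebra, Represent. Theory {\bf 14} (2010), 379--416,
arXiv:0707.1733.

\bibitem[W1]{W1}
K. Wada; A cellular algebra with certain idempotent decomposition,
arXiv:0805.1147.

\bibitem[W2]{W2}
K. Wada; On Weyl modules of cyclotomic $q$-Schur algebras,
arXiv:1101.0758.

\end{thebibliography}

\end{document}
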